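\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\def\M{{\mathcal{M}}}
\def\oM{{\overline{\mathcal{M}}}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\g{{\mathfrak g}}
\def\fL{{\mathfrak L}}
\def\fM{{\mathfrak M}}
\def\fW{{\mathfrak W}}
\def\d{{\partial}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Faber's formula for all Chern characters]
{Faber's intersection number formula for all Chern characters of the Hodge bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Faber's intersection number formula evaluates the integrals of $\psi$-classes against the top Chern character $\ch_{2g-1}$ of the Hodge bundle. We extend it to every $\ch_{2k-1}$: the integrals in genus $g$ are given by an explicit residue that involves only intersection numbers of genus at most $g-k$. The same formula holds for all semisimple cohomological field theories with flat unit and for all simple singularities. The proof uses a quadratic operator on the basic representation of a loop algebra.
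\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Notations}
We work on the moduli space $\oM_{g,n}$ of stable curves, with its cotangent line classes $\psi_1,\dots,\psi_n$. The Chern classes of the Hodge bundle and the components of its Chern character are denoted by $\lambda_j$ and $\ch_j$. By Mumford's relations~\cite{Mum}, the only components of positive degree that can be non-zero are $\ch_1,\ch_3,\dots,\ch_{2g-1}$. The last two of them are given by
\begin{align*}
(2g-1)!\,\ch_{2g-1}&=(-1)^{g-1}\lambda_g\lambda_{g-1},\\
(2g-3)!\,\ch_{2g-3}&=(-1)^{g-1}(3\lambda_g\lambda_{g-3}-\lambda_{g-1}\lambda_{g-2}).
\end{align*}

We write $B_{2k}$ for the Bernoulli numbers, $[x^p]f$ for the coefficient of $x^p$ in a series $f$, and $\Res_x f$ for $[x^{-1}]f$. The operator $\d_x^{-1}$ sends $x^p$ to $x^{p+1}/(p+1)$, $p\ne-1$.

\subsection{Faber's conjecture}
In~\cite{Fab} Faber proposed a description of the tautological ring $R^*(\M_g)$. Three of its assertions are the following.
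\begin{enumerate}
\item The ring is one-dimensional in degree $g-2$ and zero in higher degrees.
\item The multiplication into degree $g-2$ is a perfect pairing.
\item The products in degree $g-2$ are governed by the formula
\begin{equation}\label{eq:faber}
\int_{\oM_{g,n}}\ch_{2g-1}\prod_{i=1}^n\psi_i^{d_i}
=\frac{B_{2g}\,(2g-3+n)!}{2^{2g-1}(2g)!\,(2g-1)!\prod_{i=1}^n(2d_i-1)!!},
\end{equation}
where $d_i\geq 1$ and $\sum d_i=g-2+n$.
\end{enumerate}
The first assertion is a theorem of Looijenga~\cite{Loo} and Faber. The second one has recently been disproved for $g=25$ by Pixton~\cite{Pix2}. This paper is about the third one.

\subsection{Top intersections}
Equation~\eqref{eq:faber} has many proofs. Getzler and Pandharipande~\cite{GetPan} derived it from the Virasoro constraints for the projective plane, which were then established by Givental~\cite{Giv1}. Liu and Xu~\cite{LiuXu} used a recursion for $n$-point functions, and Buryak and Shadrin~\cite{BurSha} used double ramification cycles. Later proofs rely on the $3$-spin relations~\cite{Pix1}, on the half-spin relations~\cite{GKLS,GarZag}, and on the Gromov--Witten theory of an elliptic curve~\cite{BSS}. The $\lambda_g\lambda_{g-1}$-integrals also arise as a limit of the quintuple Hodge integrals studied in~\cite{GPS}.

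Much less is known about $\ch_{2k-1}$ with $k<g$. Mumford's formula expresses each such integral as an alternating sum of integrals of $\psi$-classes of genus up to $g$. This is an algorithm, but it hides even the vanishing for $k>g$, and for $k=g$ the whole content of~\eqref{eq:faber} is the cancellation in this sum. The closest earlier result that we know is~\cite[Corollary~4.7]{LiuXu}. It concerns $k=g-1$ and evaluates a part of Mumford's sum, leaving an alternating sum of integrals in genus $g-1$.

\subsection{Lower Chern characters}\label{sec:intro-results}
We carry out the cancellation for all $g$ and $k$. Here is the simplest case of the result. Let $F=\sum\hbar^{2g-2}F_g(t_0,t_1,\dots)$ be the Witten--Kontsevich generating series, and let $F_{g,k}$ be defined in the same way as $F_g$ with $\ch_{2k-1}$ inserted in every integral. Put $q_1=t_1-1$ and $q_d=t_d$ for $d\ne1$, and let
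\begin{gather}
\zeta_\pm=\sqrt{\zeta^2\pm\hbar s},\qquad
b_d=-2(2d-1)!!\left(\zeta_+^{-2d-1}-\zeta_-^{-2d-1}\right),\notag\\
\Theta=\log\frac{(\zeta_++\zeta_-)^4}{16\zeta_+^2\zeta_-^2}
+\frac2\hbar\sum_{d\geq0}q_d\frac{\zeta_+^{2d+1}-\zeta_-^{2d+1}}{(2d+1)!!}
+F(t+\hbar b)-F(t).\label{eq:theta-point}
\end{gather}
Then, up to a term independent of $t$,
\begin{equation}\label{eq:point}
F_{g,k}=\frac{B_{2k}}{2(2k)!(2k-1)!}\,[\hbar^{2g-2k}\zeta^{-2}]
\int_0^\infty s^{2k-3}\left(e^{\Theta}-e^{-2\zeta s}\right)ds.
\end{equation}
The integrand is expanded in $\hbar$ and $t$, so only the integrals of $s^me^{-2\zeta s}$ occur. The right hand side involves just $F_0,\dots,F_{g-k}$. Thus each value of $g-k$ gives one formula that is valid in all genera.

For $k=g$ we recover~\eqref{eq:faber}. For $k=g-1$ we get a closed formula for the integrals of $\ch_{2g-3}$ (Proposition~\ref{prop:next}). For an arbitrary $k$ and positive $d_i\geq3(g-k)$ we get a closed formula in which every marked point contributes a separate factor (Proposition~\ref{prop:closed}).

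Our main result, Theorem~\ref{thm:main}, is the corresponding identity for a cohomological field theory. It applies to all semisimple theories with flat unit, to Witten's $r$-spin class, and to the Fan--Jarvis--Ruan--Witten classes of types $D$ and $E$. It also allows an arbitrary additional polynomial in $\lambda$-classes in the integrand. It does not separate the individual products $\lambda_a\lambda_b$ that make up $\ch_{2k-1}$.

\subsection{Vertex operators}
The partition function $Z$ of a simple singularity is a point on the orbit of a loop group. Its stabilizer is a Lagrangian subspace of the loop algebra. As in the work of Kac and Schwarz~\cite{KacSch}, the string equation says that this subspace is preserved by a first order differential operator $\nabla$.

We use the fact that it is preserved by $\nabla^{-1}$ as well. Hence the quadratic form $\langle\nabla^{-2k}X,X\rangle$ vanishes on the stabilizer, and this leads to a linear equation for $Z$. The Cartan part of the form gives the operator in Mumford's formula. The root part gives an integral of vertex operators, which is the right hand side of~\eqref{eq:point}. Similar expressions with positive powers of the derivative occur in the $\mathcal W$-constraints of Bakalov and Milanov~\cite{BakMil}.

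The proof depends on Mumford's formula and on the Witten--Kontsevich theorem with its ADE analogues. Teleman's classification is needed to cover the semisimple theories. We do not use~\eqref{eq:faber}.

\subsection{Organization of the paper}
Section~\ref{sec:integrals} defines the two sides of the general formula. Section~\ref{sec:basic} contains the representation theory. The main theorem is stated and proved in Section~\ref{sec:main}, and the closed formulas are extracted from it in Section~\ref{sec:explicit}.

\section{Integrals of vertex operators}\label{sec:integrals}

In this section we introduce two operators, $D_k$ and $Q_k$. The main theorem compares their actions on the partition function.

\subsection{Mumford's formula}
Let $\Omega$ be a cohomological field theory (CohFT) with flat unit $\one$ on a complex vector space $H$ with metric $(\cdot,\cdot)$. Our conventions are those of~\cite{PPZ}. Choose a basis $e_a$ of $H$, let $e^a$ be the dual basis, and put $\eta^{ab}=(e^a,e^b)$. We use the variables
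\[
t(z)=\sum_{d\geq0}t_dz^d=\sum_{a,d}t^a_de_az^d,\qquad q(z)=t(z)-z\one,\qquad
\d_{a,d}=\frac{\d}{\d t^a_d}.
\]
For $k\geq1$ define
\begin{align*}
F_g&=\sum_{n\geq1}\frac1{n!}\int_{\oM_{g,n}}\Omega_{g,n}(t(\psi_1),\dots,t(\psi_n)),\\
F_{g,k}&=\sum_{n\geq1}\frac1{n!}\int_{\oM_{g,n}}\ch_{2k-1}\cdot\,\Omega_{g,n}(t(\psi_1),\dots,t(\psi_n)),
\end{align*}
where the unstable terms are omitted. Let $F=\sum_g\hbar^{2g-2}F_g$ and $Z=e^F$. The sign $\equiv$ means equality up to a term independent of $t$.

Mumford's formula~\cite{Mum}, in the operator form of~\cite{FabPan,Giv1}, reads
\begin{gather}
\sum_g\hbar^{2g-2}F_{g,k}\equiv\frac{B_{2k}}{(2k)!}\,\frac{D_kZ}{Z},\label{eq:mumford}\\
D_k=-\sum_{a,d}q^a_d\,\d_{a,d+2k-1}
+\frac{\hbar^2}2\sum_{i+j=2k-2}\sum_{a,b}(-1)^i\eta^{ab}\d_{a,i}\d_{b,j}.\notag
\end{gather}

\subsection{Theories of ADE type}\label{sec:ade}
Let $\Delta$ be a root system of type $A_\ell$, $D_\ell$, or $E_\ell$, with Coxeter number $r$ and exponents $1=m_1\leq\dots\leq m_\ell=r-1$. Put $\mu_a=m_a/r$. We denote by $\Omega^\Delta$ the Fan--Jarvis--Ruan--Witten theory~\cite{FJR} of the singularity $A_\ell$, $D_\ell^T$, or $E_\ell$, respectively, with the maximal diagonal symmetry group. For $A_{r-1}$ it is Witten's $r$-spin class, and for $A_1$ it is the theory $\Omega_{g,n}=1$.

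The partition function of $\Omega^\Delta$ is the total descendant potential of the simple singularity of type $\Delta$~\cite{FSZ,FJR,FFJMR}. As in~\cite{GivMil,FGM}, the periods of vanishing cycles identify $H$ isometrically with the complex span of $\Delta$, where $(\alpha,\alpha)=2$ for $\alpha\in\Delta$. There is a Coxeter element $\sigma$ and a basis $e_1=\one,e_2,\dots,e_\ell$ with $\sigma e_a=e^{2\pi i\mu_a}e_a$, such that the integral of $\Omega^\Delta_{g,n}(e_{a_1},\dots,e_{a_n})\prod\psi_i^{d_i}$ vanishes unless
\begin{equation}\label{eq:degree}
\sum_{i=1}^n(d_i+\mu_{a_i})=\left(1+\frac1r\right)(2g-2+n).
\end{equation}
We have $(e_a,e_b)=0$ unless $\mu_a+\mu_b=1$, and $(\alpha,\one)\ne0$ for every root~\cite{Kos}. Let $\mu$ be the operator $e_a\mapsto\mu_ae_a$.

We allow three operations on these theories. The first one is the rescaling $\Omega_{g,n}\mapsto\gamma^{2-2g-n}\Omega_{g,n}$, $\gamma\in\C^*$, which keeps the metric and multiplies the unit by $\gamma$. The second one is the direct sum. The third one is Givental's unit-preserving action of a series $R(z)\in1+z\,\mathrm{End}(H)[[z]]$ with $R^*(-z)R(z)=1$, see~\cite{Giv1,PPZ}. Up to a constant factor, it transforms the partition function, viewed as a function of $q$, by the operator
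\begin{equation}\label{eq:R}
(\widehat RG)(q)=\left(e^{\frac{\hbar^2}2\sum(e^a,V_{de}e^b)\d_{a,d}\d_{b,e}}G\right)(R^{-1}q),
\end{equation}
where
\[
\sum_{d,e\geq0}V_{de}z^dw^e=\frac{1-R^{-1}(z)R(-w)}{z+w}.
\]

We say that $\Omega$ is \emph{of ADE type} if $\Omega=R.\Omega^0$, where $\Omega^0$ is a direct sum of rescaled theories $\Omega^{\Delta_j}$, and we fix such a presentation. Then $\Delta\subset H$ denotes the union of the $\Delta_j$, the operator $\mu$ acts on each summand as above, and $r$ is the Coxeter number of the component that contains the root in question. By Teleman's theorem~\cite{Tel}, every semisimple CohFT with flat unit is of ADE type, with all $\Delta_j=A_1$.

\subsection{The operator $Q_k$}\label{sec:Q}
Let $f$ be an $H$-valued series in non-integer powers of $x$, and write $f^{(n)}=\d_x^nf$ for $n\in\Z$. The vertex operator of $f$ is
\begin{gather*}
(\Gamma[f]G)(t)=\exp\Big(\frac1\hbar\sum_{d\geq0}(f^{(-d-1)},q_d)\Big)\,G(t+\hbar b),\\
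b_d=(-1)^{d+1}f^{(d)}.
\end{gather*}
We also put
\[
\delta f=f\Big(x+\frac{\hbar s}2\Big)-f\Big(x-\frac{\hbar s}2\Big),\qquad
V(f)=\sum_{d,e\geq0}(f^{(-d-1)},V_{de}f^{(-e-1)}),
\]
where $\delta f$ is expanded in powers of $\hbar s$. To a root $\alpha\in\Delta$ we attach
\begin{gather*}
I^0_\alpha=x^{-\mu}\alpha,\qquad I_\alpha=R(-\d_x^{-1})I^0_\alpha,\qquad c_\alpha=(I_\alpha^{(-1)},\one),\\
P_\alpha=\exp\left(-\tfrac12\d_x^{-1}(\delta I^0_\alpha,\delta I^0_\alpha)+\tfrac12V(\delta I^0_\alpha)\right).
\end{gather*}
The antiderivative exists, since $(\delta I^0_\alpha,\delta I^0_\alpha)$ is a series in the monomials $(\hbar s)^jx^{-1-j}$, $j\geq2$. The series $c_\alpha$ starts with $r(\alpha,\one)x^{1/r}$, so it is invertible in $\C((x^{1/r}))$. Finally, let $b$ be the shift that corresponds to $f=\delta I_\alpha$, and put
\[
\Theta_\alpha=\log P_\alpha+\frac1\hbar\sum_{d\geq0}(\delta I_\alpha^{(-d-1)},q_d)+F(t+\hbar b)-F(t).
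\]
In other words, $P_\alpha\Gamma[\delta I_\alpha]Z=e^{\Theta_\alpha}Z$.

\begin{lemma}\label{lemma:finite}
The expression $\Theta_\alpha$ is a power series in $\hbar^2$ and $t$ with coefficients in $s\,\C((x^{1/r}))[s]$ and with constant term $-c_\alpha s$. Modulo $\hbar^{2h+2}$, it involves $F$ only through the derivatives of $F_{g'}$ of order $m\geq1$ with $g'+m\leq h+1$.
\end{lemma}

\begin{proof}
The series $\delta f$ is odd in $\hbar s$. Hence $\Theta_\alpha$ is even in $\hbar$, and the Taylor term of order $m$ in $\hbar^{2g'-2}F_{g'}(t+\hbar b)$ is divisible by $\hbar^{2(g'+m-1)}s^m$. Each coefficient is a finite sum, because only finitely many integrals over a given $\oM_{g',n}$ are non-zero. The constant term comes from the dilaton shift in $q_1$, since $F_0$ has no linear terms.
\end{proof}

Thus $e^{\Theta_\alpha}-e^{-c_\alpha s}$ is $se^{-c_\alpha s}$ times a power series in $\hbar^2$ and $t$ whose coefficients are polynomial in $s$. We integrate such series term by term, using the rule
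\begin{equation}\label{eq:rule}
\int_0^\infty s^me^{-c_\alpha s}ds:=m!\,c_\alpha^{-m-1},\qquad m\geq0.
\end{equation}
Define
\[
Q_kZ:=\frac1{2(2k-1)!}\sum_{\alpha\in\Delta}\Res_x\int_0^\infty s^{2k-3}
\left(P_\alpha\Gamma[\delta I_\alpha]-e^{-c_\alpha s}\right)Z\,ds.
\]
The term $e^{-c_\alpha s}$ serves only to remove the pole at $s=0$ when $k=1$.

\section{Basic properties of the ADE partition functions}\label{sec:basic}

Here we describe the loop algebra symmetries of $Z$ and their interplay with the string equation. Throughout the section $\Omega=\Omega^\Delta$, $R=1$, and $\hbar=1$. The last specialization makes sense by~\eqref{eq:degree}. So $Z$ belongs to $\F=\C[[t]]$, which we view as the product of its finite-dimensional homogeneous components for the grading $\deg t^a_d=rd+m_a$. We write $\Gamma^\circ[f]$ for the vertex operator with $t_d$ instead of $q_d$ in the exponent.

\subsection{The loop algebra}\label{sec:loop}
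Let $\g$ be the simple Lie algebra with Cartan subalgebra $H$ and root system $\Delta$. The Coxeter element lifts to an automorphism $\sigma$ of $\g$ of order $r$, which permutes the $\ell r$ root spaces freely~\cite{Kos}. Let $\fL$ be the Lie algebra of the series
\[
X=\sum_{j\leq j_0}X_jx^{j/r},\qquad X_j\in\g,\quad\sigma X_j=e^{2\pi ij/r}X_j.
\]
We call $j$ the degree of $X_jx^{j/r}$, and denote by $\fL_{\leq j}$ the series of degree at most $j$. The form $\langle X,Y\rangle=\Res_x(X,Y)$ is invariant and non-degenerate. Every linear function on $\fL$ that vanishes on some $\fL_{\leq j}$ equals $\langle\cdot,X\rangle$ for some $X\in\fL$.

Choose root vectors with $(E_\alpha,E_{-\alpha})=1$. Let $X^H$ be the Cartan component of $X$, and let $X^\alpha=(E_\alpha,X)$. Then
\begin{equation}\label{eq:form}
\langle X,Y\rangle=\langle X^H,Y^H\rangle+\sum_{\alpha\in\Delta}\Res_xX^\alpha Y^{-\alpha}.
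\end{equation}

We need the following standard facts about the principal realization of the basic representation, see~\cite{KKLW}, \cite[Chapter~14]{Kac}, and~\cite[Section~2]{FGM}.
\begin{enumerate}
\item[(a)] There are continuous operators $\widehat X$ on $\F$, $X\in\fL$, such that $[\widehat X,\widehat Y]=\widehat{[X,Y]}+\langle\d_xX,Y\rangle$. An element of degree $j$ lowers the degree by $j$. Explicitly, $\widehat X=\Res_x(X,J)$, where the components of the current $J(x)$ are
\begin{align*}
J^H&=\sum_{a,d}\left(\d_x^{-d}x^{\mu_a-1}\right)e_a\,t^a_d
+\sum_{a,d}\left((-\d_x)^{d+1}x^{-\mu_a}\right)e^a\,\d_{a,d},\\
J^\alpha&=C_\alpha x^{-1}\Gamma^\circ[I_\alpha],\qquad C_\alpha\in\C^*.
\end{align*}
\item[(b)] We have
\[
J^\alpha(x_1)J^{-\alpha}(x_2)=K_\alpha(x_1,x_2)\,\Gamma^\circ[I_\alpha(x_1)-I_\alpha(x_2)].
\]
Here $f^{(n)}$ stands for $I^{(n)}_\alpha(x_1)-I^{(n)}_\alpha(x_2)$, and $K_\alpha$ is a homogeneous rational function of $x_1^{1/r}$ and $x_2^{1/r}$, expanded for $|x_1|>|x_2|$. The function $(x_1-x_2)^2K_\alpha$ is equal to $1$ at $x_1^{1/r}=x_2^{1/r}$.
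\item[(c)] There is an isomorphism $\fL\cong\g((x^{-1}))$ that preserves $\langle\cdot,\cdot\rangle$ and turns $\C[t]$ into the basic representation with highest weight vector $1$. It identifies $\fW_0=\{X\mid\widehat X\cdot1\in\C\}$ with $\g[x]$.
\end{enumerate}

By (c), $\fW_0^\perp=\fW_0$. Also, $\fW_0$ contains all homogeneous elements of non-negative degree, and therefore $\fW_0\cap\fL_{\leq-r}=0$. We want the same properties with $1$ replaced by $Z$. Let
\[
\fW=\{X\in\fL\mid\widehat XZ\in\C Z\},\qquad T=\C Z+\{\widehat XZ\mid X\in\fL\}.
\]

\begin{proposition}\label{prop:orbit}
We have $\fW^\perp=\fW$, $\fW\cap\fL_{\leq-r}=0$, and $\fW+\fL_{\leq-1}=\fL$. The subspace $T\subset\F$ is closed.
\end{proposition}

\begin{proof}
We use the generalized Witten conjecture, proved in~\cite{Kon,FSZ,FJR,FFJMR} together with~\cite{GivMil,FGM}. It states that $Z$ is a tau-function of the Kac--Wakimoto hierarchy~\cite{KacWak} of the representation above. In terms of $\g((x^{-1}))$ this means that
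\begin{equation}\label{eq:KW}
\sum_{i}\sum_{n\in\Z}u_i(n)Z\otimes u^i(-n)Z=L_0Z\otimes Z+Z\otimes L_0Z.
\end{equation}
Here $u_i$ and $u^i$ are dual bases of $\g$, $u(n)$ is the operator of $ux^n$, and $L_0$ is defined by $L_0\cdot1=0$ and $[L_0,u(n)]=-nu(n)$. This is an eigenvalue equation for the bilinear Casimir operator, so its set of solutions is preserved by $e^{\widehat Y}$, $Y\in\fL_{\leq-1}$.

Let us recall why a formal solution lies on the orbit of $1$. Suppose that $1+G_m+\cdots$ is a solution, where $G_m$ has degree $m>0$ and the dots have higher degree. The component of bidegree $(m,0)$ of~\eqref{eq:KW} shows that $L_0G_m=\widehat Y\cdot1$ for some $Y$ of degree $-m$. The operator $L_0$ is invertible in degree $m$ and preserves the vectors of this form. Hence $G_m=\widehat Y_m\cdot1$ with $Y_m$ of degree $-m$, and $e^{-\widehat Y_m}$ removes $G_m$. By induction, $Z=U\cdot1$ with $U=e^{\widehat Y_1}e^{\widehat Y_2}\cdots$.

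Now $\fW=\mathrm{Ad}_U\fW_0$, and $\mathrm{Ad}_U$ preserves the form and every $\fL_{\leq j}$. This gives the first three statements. Finally, $U$ is a homeomorphism of $\F$, and $U^{-1}T=\C+\widehat\fL\cdot1$ is the product of its homogeneous components. So $T$ is closed.
\end{proof}

\subsection{The string operator}
The string equation is $SZ=0$, where
\[
S=\sum_{a,d}q^a_{d+1}\d_{a,d}+\frac12(q_0,q_0).
\]
Let $S^\circ$ be the same operator with $t$ in place of $q$. Then $S=S^\circ-\d_{1,0}=S^\circ-\widehat\Lambda$, where $\Lambda=rx^{1/r}\one$. Define an operator on $\fL$ by
\[
\nabla=\d_x+\ad\Lambda.
\]
Since $c_\alpha=(\alpha,\Lambda)$, its components are
\begin{equation}\label{eq:nabla}
(\nabla X)^H=\d_xX^H,\qquad(\nabla X)^\alpha=(\d_x-c_\alpha)X^\alpha.
\end{equation}

\begin{lemma}\label{lemma:string}
For all $X\in\fL$ and $\alpha\in\Delta$ we have:
\begin{enumerate}
\item $[S,\widehat X]+\widehat{\nabla X}$ is a constant;
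\item $[S,P_\alpha\Gamma[\delta I_\alpha]]=\d_x\left(P_\alpha\Gamma[\delta I_\alpha]\right)$;
\item $K_\alpha(x+s/2,x-s/2)=s^{-2}P_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_d=f^{(-d-1)}$. A direct computation shows that $[S,\Gamma[f]]G$ is $e^{\sum(a_d,q_d)}$ times
\[
\Big(\sum_d(a_d,q_{d+1})-(b_0,q_0)-\frac12(b_0,b_0)-\sum_{a,d}b^a_{d+1}\d_{a,d}\Big)G(t+b).
\]
Since $a_d=\d_xa_{d+1}$, $-b_0=f=\d_xa_0$, and $-b_{d+1}=\d_xb_d$, we obtain
\begin{equation}\label{eq:SGamma}
[S,\Gamma[f]]=\d_x\Gamma[f]-\tfrac12(f,f)\Gamma[f].
\end{equation}
Together with the definition of $P_\alpha$ this proves (2).

Equation~\eqref{eq:SGamma} holds for $S^\circ$ and $\Gamma^\circ$ as well. Its part linear in $f$ gives $[S^\circ,J^H]=\d_xJ^H$. For $f=I_\alpha$ we have $(f,f)=2/x$, so it gives $[S^\circ,J^\alpha]=\d_xJ^\alpha$. Hence $[S^\circ,\widehat X]=-\widehat{\d_xX}$, and (1) follows.

Now commute $S^\circ$ with both sides of (b). We get $(\d_{x_1}+\d_{x_2})K_\alpha=-\frac12(f,f)K_\alpha$ for $f=I_\alpha(x_1)-I_\alpha(x_2)$. Thus $s^2K_\alpha(x+s/2,x-s/2)$ and $P_\alpha$ have the same logarithmic derivative in $x$. Both are power series in $s/x$ with constant term $1$, so they coincide.
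\end{proof}

\subsection{Rigidity}
The next proposition is an infinitesimal version of the known fact that the string equation singles out one tau-function, cf.~\cite{KacSch,CafWu}. We give a proof by a count of dimensions.

\begin{proposition}\label{prop:rigid}
The operator $\nabla$ is invertible on $\fL$, and $\nabla\fW=\fW$. If $G\in T$ and $SG\in\C Z$, then $G\in\C Z$.
\end{proposition}

\begin{proof}
Write $\fL=\fL^H\oplus\fM$, where $\fL^H$ consists of the $H$-valued series and $\fM=\{X\mid X^H=0\}$. Both summands are preserved by $\nabla$.

Only non-integer powers of $x$ occur in $\fL^H$. So $\nabla=\d_x$ maps $\fL^H_{\leq j}$ bijectively onto $\fL^H_{\leq j-r}$, which has codimension $\ell$ in it. On $\fM$ the operator $\ad\Lambda$ is invertible of degree $1$, because $(\alpha,\one)\ne0$, while $\d_x$ has degree $-r$. So $\nabla$ maps $\fM_{\leq j}$ bijectively onto $\fM_{\leq j+1}$. Every homogeneous component of $\fM$ has dimension $\ell$, the number of $\sigma$-orbits in $\Delta$.

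Thus $\nabla$ is invertible, and both $\fL_{\leq j}$ and $\nabla\fL_{\leq j}$ contain $\fL^H_{\leq j-r}\oplus\fM_{\leq j}$ with codimension $\ell$. Take $j<-r$. By Proposition~\ref{prop:orbit}, the sums $\fW\oplus\fL_{\leq j}$ and $\fW\oplus\nabla\fL_{\leq j}$ are direct and have the same finite codimension in $\fL$. Applying $\nabla$ to the first one, we see that $\nabla\fW\oplus\nabla\fL_{\leq j}$ has this codimension too. On the other hand, $SZ=0$ and Lemma~\ref{lemma:string}(1) imply $\nabla\fW\subset\fW$. Therefore $\nabla\fW=\fW$.

Finally, let $G\in\widehat XZ+\C Z$. Then $SG\in-\widehat{\nabla X}Z+\C Z$. If $SG\in\C Z$, then $\nabla X\in\fW$, so $X\in\fW$ and $G\in\C Z$.
\end{proof}

\section{Faber's formula for all Chern characters}\label{sec:main}

We are now ready to compare the operators $D_k$ and $Q_k$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a CohFT of ADE type, for instance, any semisimple CohFT with flat unit or any of the theories $\Omega^\Delta$. Then for all $g\geq0$ and $k\geq1$ we have:
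\[
F_{g,k}\equiv\frac{B_{2k}}{2(2k)!(2k-1)!}\,[\hbar^{2g-2k}]\sum_{\alpha\in\Delta}
\Res_x\int_0^\infty s^{2k-3}\left(e^{\Theta_\alpha}-e^{-c_\alpha s}\right)ds.
\]
The right hand side involves $F$ only through $F_0,\dots,F_{g-k}$.
\end{theorem}

The last sentence follows from Lemma~\ref{lemma:finite}. The proof of the formula has three parts. For $\Omega=\Omega^\Delta$, we first turn it into a statement about one element of $\F$. Then we check that this element satisfies the two hypotheses of Proposition~\ref{prop:rigid}. After that we show that the formula is preserved by the operations of Section~\ref{sec:ade}.

\subsection{A reformulation of the theorem}\label{sec:reform}
By~\eqref{eq:mumford}, the theorem is equivalent to
\begin{equation}\label{eq:DQ}
\frac{D_kZ}Z\equiv\hbar^{2k-2}\,\frac{Q_kZ}Z.
\end{equation}

Let $\Omega=\Omega^\Delta$ and $R=1$. Assign to $x$, $s$, $\hbar$, and $t^a_d$ the weights
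\[
1,\qquad-\frac1r,\qquad1+\frac1r,\qquad1+\frac1r-d-\mu_a.
\]
By~\eqref{eq:degree}, $F$ and $\Theta_\alpha$ have weight $0$. So both sides of~\eqref{eq:DQ} are homogeneous of weight $2k-1$, and nothing is lost if we put $\hbar=1$. Thus we have to prove that $(Q_k-D_k)Z\in\C Z$ in $\F$.

At $\hbar=1$ the integral in $Q_k$ has the following meaning. Let $\mathcal E_\alpha$ be the space of the series $e^{-c_\alpha s}\sum_{m\geq0}f_m(x)s^m$, where the $f_m\in\C((x^{-1/r}))$ have degrees bounded from above uniformly in $m$. Since $c_\alpha$ is a monomial of positive degree, the rule~\eqref{eq:rule} defines an integral $\mathcal E_\alpha\to\C((x^{-1/r}))$. Checking on a single term, we see that
\begin{equation}\label{eq:parts}
\int_0^\infty\d_s\phi\,ds=-\phi|_{s=0},\qquad
\Res_x\int_0^\infty\d_x\phi\,ds=0,\qquad\phi\in\mathcal E_\alpha.
\end{equation}
Put $\theta_\alpha=\d_x^{-1}c_\alpha$. Then $\Gamma[\delta I_\alpha]=e^{-\delta\theta_\alpha}\Gamma^\circ[\delta I_\alpha]$, and $\delta\theta_\alpha-c_\alpha s$ contains only negative powers of $x$. The same is true for $P_\alpha-1$ and for the shift $b$. Hence the coefficient of any monomial in $t$ in $P_\alpha\Gamma[\delta I_\alpha]Z$ lies in $\mathcal E_\alpha$.

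\subsection{The difference of the two sides}
We keep the assumptions $\Omega=\Omega^\Delta$, $R=1$, $\hbar=1$.

\begin{proposition}\label{prop:one}
We have $S(Q_k-D_k)Z\in\C Z$.
\end{proposition}

\begin{proof}
Up to signs, $S$ and $D_k$ are the quantizations of the commuting operators $z^{-1}$ and $z^{2k-1}$, so $[S,D_k]$ is a constant~\cite{Giv1}. Hence $SD_kZ\in\C Z$. Next, Lemma~\ref{lemma:string}(2) and $SZ=0$ show that $\phi=(P_\alpha\Gamma[\delta I_\alpha]-e^{-c_\alpha s})Z$ satisfies
\[
S\phi=\d_x\phi+\d_x(e^{-c_\alpha s})Z.
\]
We multiply by $s^{2k-3}$, integrate, and take the residue. The first summand on the right disappears by~\eqref{eq:parts}, and the second one gives a multiple of $Z$.
\end{proof}

\begin{proposition}\label{prop:two}
We have $(Q_k-D_k)Z\in T$.
\end{proposition}

For this we need two computations, which are postponed to Section~\ref{sec:lemmas}. They relate $D_k$ and $Q_k$ to the two summands in~\eqref{eq:form}.

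\begin{lemma}\label{lemma:cartan}
We have
\[
D_k=\d_{1,2k}-\tfrac12\Res_x{:}(\d_x^{-2k}J^H,J^H){:}\,,
\]
where the colons mean that the operators $\d_{a,d}$ are placed on the right.
\end{lemma}

\begin{lemma}\label{lemma:root}
For $X,Y\in\fL$, $\alpha\in\Delta$, and $m\geq0$ we have:
\begin{multline*}
\Res_x\int_0^\infty\frac{s^m}{m!}\,e^{-\delta\theta_\alpha}X^\alpha(x+s/2)\,Y^{-\alpha}(x-s/2)\,ds\\
=(-1)^{m+1}\Res_x(\nabla^{-m-1}X)^\alpha\,Y^{-\alpha}.
\end{multline*}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $\xi$ be a continuous linear function on $\F$ that vanishes on $T$. Since $T$ is closed, it is enough to show that $\xi((Q_k-D_k)Z)=0$.

Consider the bilinear form $\beta(X,Y)=\xi(\widehat X\widehat YZ)$ on $\fL$. It is symmetric, because $[\widehat X,\widehat Y]Z\in T$. It vanishes for $Y\in\fW$, because then $\widehat X\widehat YZ\in T$. It also vanishes for $X\in\fL_{\leq j}$ with $j\ll0$, because $\xi$ is zero in large degrees. Thus $\beta$ descends to the finite-dimensional space $\fL/(\fW+\fL_{\leq j})$. Diagonalizing it, we find finitely many elements $A_i\in\fW^\perp=\fW$ such that $\beta(X,Y)=\sum_i\langle X,A_i\rangle\langle Y,A_i\rangle$. Equivalently,
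\begin{equation}\label{eq:twopoint}
\xi\big(J(x_1)\otimes J(x_2)\,Z\big)=\sum_iA_i(x_1)\otimes A_i(x_2)
\end{equation}
as $\g\otimes\g$-valued series.

We have $Z\in T$ and $\d_{1,2k}Z\in T$, so neither the ordering nor the linear term in Lemma~\ref{lemma:cartan} is seen by $\xi$. Hence~\eqref{eq:twopoint} and~\eqref{eq:nabla} give
\begin{equation}\label{eq:xiD}
-\xi(D_kZ)=\frac12\sum_i\langle(\nabla^{-2k}A_i)^H,A_i^H\rangle.
\end{equation}

By (b), the root components of~\eqref{eq:twopoint} are
\[
K_\alpha(x_1,x_2)\,\xi\big(\Gamma^\circ[I_\alpha(x_1)-I_\alpha(x_2)]Z\big)=\sum_iA_i^\alpha(x_1)A_i^{-\alpha}(x_2).
\]
In the second factor on the left, and on the right, the exponents of each variable are bounded from above. So their homogeneous components are Laurent polynomials in $x_1^{1/r}$ and $x_2^{1/r}$, and in every total degree we have an identity of rational functions. We may therefore substitute $x_{1,2}=x\pm s/2$. By Lemma~\ref{lemma:string}(3), this yields
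\[
\xi\big(P_\alpha\Gamma[\delta I_\alpha]Z\big)=s^2e^{-\delta\theta_\alpha}\sum_iA_i^\alpha(x+s/2)A_i^{-\alpha}(x-s/2).
\]
Since $\xi(Z)=0$, Lemma~\ref{lemma:root} with $m=2k-1$ gives
\begin{equation}\label{eq:xiQ}
\xi(Q_kZ)=\frac12\sum_i\sum_{\alpha\in\Delta}\Res_x(\nabla^{-2k}A_i)^\alpha A_i^{-\alpha}.
\end{equation}

Adding~\eqref{eq:xiD} and~\eqref{eq:xiQ} and using~\eqref{eq:form}, we obtain
\[
\xi((Q_k-D_k)Z)=\frac12\sum_i\langle\nabla^{-2k}A_i,A_i\rangle.
\]
Here $\nabla^{-2k}A_i\in\fW$ by Proposition~\ref{prop:rigid}, and $A_i\in\fW^\perp$. So the sum is zero.
\end{proof}

\subsection{A proof of the theorem}
The last ingredient is Givental's conjugation rule for vertex operators~\cite{Giv2}. We verify it in our conventions in Section~\ref{sec:lemmas}. Replace $R(z)$ by $R(uz)$, where $u$ is a formal variable.

\begin{lemma}\label{lemma:conj}
As power series in $u$,
\[
\widehat R\,\Gamma[f]=e^{V(f)/2}\,\Gamma[R(-\d_x^{-1})f]\,\widehat R.
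\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Omega^\Delta$, Propositions~\ref{prop:one}, \ref{prop:two}, and~\ref{prop:rigid} imply that $(Q_k-D_k)Z\in\C Z$. This proves~\eqref{eq:DQ} in this case.

Equation~\eqref{eq:DQ} for a rescaled theory follows by the substitution $(t,\hbar,s)\mapsto(t/\gamma,\hbar/\gamma,\gamma s)$. For a direct sum the partition functions multiply, and both sides of~\eqref{eq:DQ} add up. So the partition function $Z^0$ of $\Omega^0$ satisfies
\begin{equation}\label{eq:zero}
D_kZ^0=\hbar^{2k-2}Q^0_kZ^0+c(\hbar)Z^0,
\end{equation}
where the superscript $0$ marks the objects defined with $R=1$.

Apply $\widehat R$, formed with $R(uz)$, to~\eqref{eq:zero}. At each order in $u$, a Taylor coefficient of $\widehat RG$ is a finite linear combination of Taylor coefficients of $G$. So $\widehat R$ commutes with the integral and the residue. It commutes with $D_k$, since $D_k$ is the infinitesimal Givental action of a scalar matrix. By Lemma~\ref{lemma:conj},
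\[
\widehat R\,P^0_\alpha\Gamma[\delta I^0_\alpha]Z^0=P_\alpha\Gamma[\delta I_\alpha]\widehat RZ^0.
\]
In this equality $e^{-c_\alpha s}$ is expanded in $u$ around $e^{-c^0_\alpha s}$. Termwise integration of this expansion agrees with~\eqref{eq:rule} by the binomial formula. Replacing the subtracted term $e^{-c^0_\alpha s}$ by $e^{-c_\alpha s}$ changes only the constant in~\eqref{eq:zero}. Thus~\eqref{eq:DQ} holds for $R(uz).\Omega^0$ as an identity of power series in $u$.

It remains to put $u=1$. Fix a monomial in $\hbar$ and $t$. Its coefficient on either side involves finitely many integrals over moduli spaces, and they are polynomial in $u$. In each of the remaining series, the coefficient of $u^j$ is $O(x^{j-C})$ with $C$ independent of $j$. So only finitely many powers of $u$ contribute to the residue, and the specialization is legitimate.
\end{proof}

\begin{remark}
By~\eqref{eq:mumford}, the scalar series $R=\exp\sum_j\frac{B_{2j}}{(2j)!}s_jz^{2j-1}$ multiplies a CohFT by $\exp\sum_js_j\ch_{2j-1}$. Taking coefficients in the parameters $s_j$, we see that the theorem reduces any Hodge integral of genus $g$ with a factor $\ch_{2k-1}$ to Hodge integrals of genus at most $g-k$.
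\end{remark}

\subsection{Proofs of Lemmas~\ref{lemma:cartan}--\ref{lemma:conj}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lemma:cartan}]
For $n\in\Z$ let $v_{a,n}=\d_x^{-n}x^{\mu_a-1}e_a$. Integration by parts shows that $\Res_x(v_{a,n},v_{b,m})$ equals $(-1)^n(e_a,e_b)$ if $n+m=0$, and it vanishes otherwise. We have $\d_x^{-2k}v_{a,n}=v_{a,n+2k}$ and
\[
J^H=\sum_{a,d}v_{a,d}\,t^a_d+\sum_{a,b,d}(-1)^{d+1}v_{b,-d-1}\,\eta^{ab}\d_{a,d}.
\]
Therefore,
\[
\tfrac12\Res_x{:}(\d_x^{-2k}J^H,J^H){:}=\sum t^a_d\,\d_{a,d+2k-1}
-\frac12\sum_{i+j=2k-2}\sum_{a,b}(-1)^i\eta^{ab}\d_{a,i}\d_{b,j},
\]
which is $\d_{1,2k}-D_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:root}]
Fix $Y$, let
\[
\phi(X)=e^{-\delta\theta_\alpha}X^\alpha(x+s/2)Y^{-\alpha}(x-s/2)\in\mathcal E_\alpha,
\]
and denote the left hand side of the lemma by $\rho_m(X)$. The operator $\d_s+\frac12\d_x$ differentiates functions of $x+s/2$ and kills functions of $x-s/2$. By~\eqref{eq:nabla}, it sends $\phi(X)$ to $\phi(\nabla X)$. Hence~\eqref{eq:parts} gives
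\[
\rho_0(\nabla X)=-\Res_xX^\alpha Y^{-\alpha},\qquad\rho_m(\nabla X)=-\rho_{m-1}(X),\quad m\geq1.
\]
Since $\nabla$ is invertible, the lemma follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:conj}]
Let $\mathbf f(z)=\sum_{n\in\Z}f^{(n)}(-z)^n$, and let $\mathbf f_+$ and $\mathbf f_-$ be its parts with $n\geq0$ and $n<0$. The operator $\Gamma[f]$ shifts $q$ by $-\hbar\mathbf f_+$ and then multiplies by $\exp\left(\hbar^{-1}\Res_z(\mathbf f(-z),q(z))\right)$. The substitution $f\mapsto R(-\d_x^{-1})f$ corresponds to $\mathbf f\mapsto R\mathbf f$.

Move the exponential of the second order operator in~\eqref{eq:R} through $\Gamma[f]$. This produces the factor $e^{V(f)/2}$ and an additional shift by $\hbar\mathbf v$, where $\mathbf v=\sum z^dV_{de}f^{(-e-1)}$. Next substitute $R^{-1}q$ for $q$. Since $R^{-1}(z)=R^*(-z)$, the linear form in the exponent becomes the one of $R\mathbf f$. The shift of $q$ becomes $\hbar R(\mathbf v-\mathbf f_+)$, and we need it to be $-\hbar(R\mathbf f)_+$.

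So it remains to check that $R\mathbf v=-(R\mathbf f_-)_+$. This is linear in the vectors $f^{(-e-1)}$, and we can test it on the generating series $f^{(-e-1)}=w^ea$, $a\in H$. Then $\mathbf f_-=-a/(z+w)$, and both sides are equal to $\frac{R(z)-R(-w)}{z+w}a$.
\end{proof}

\section{Explicit formulas}\label{sec:explicit}

In this section we expand Theorem~\ref{thm:main} in $\hbar$. We assume that $n\geq1$.

\subsection{The top Chern character}
Let $k=g$. At $t_0=0$ the first derivatives of $F_0$ vanish for dimensional reasons, so
\[
\Theta_\alpha|_{\hbar=0,\,t_0=0}=-c_\alpha s+s\sum_{d\geq1}(I_\alpha^{(-d)},t_d).
\]
Hence for any CohFT of ADE type, any $v_i\in H$, and any $d_i\geq1$,
\begin{multline}\label{eq:top}
\int_{\oM_{g,n}}\ch_{2g-1}\cdot\,\Omega_{g,n}(v_1,\dots,v_n)\prod_{i=1}^n\psi_i^{d_i}\\
=\frac{B_{2g}(2g-3+n)!}{2(2g)!(2g-1)!}\sum_{\alpha\in\Delta}\Res_x
\frac{\prod_{i=1}^n(I^{(-d_i)}_\alpha,v_i)}{c_\alpha^{2g-2+n}}.
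\end{multline}

From now on $\Omega_{g,n}=1$, so that $\Delta=\{\pm\sqrt2\}$. Put $\zeta=\sqrt{2x}$. For the positive root and $d\geq0$,
\[
I^{(-d-1)}_\alpha=\frac{2\zeta^{2d+1}}{(2d+1)!!},\qquad
I^{(d)}_\alpha=\frac{2(-1)^d(2d-1)!!}{\zeta^{2d+1}},\qquad
P_\alpha=\frac{(\zeta_++\zeta_-)^4}{16\zeta_+^2\zeta_-^2}.
\]
The last equality holds because the logarithmic derivative in $x$ of its right hand side is $-2(\zeta_+^{-1}-\zeta_-^{-1})^2$. So $\Theta_\alpha$ is the series~\eqref{eq:theta-point}. The other root corresponds to $\zeta\mapsto-\zeta$ and has the same residue, and $\Res_x=\frac12[\zeta^{-2}]$. This proves~\eqref{eq:point}, and~\eqref{eq:top} becomes Faber's formula~\eqref{eq:faber}.

Suppose that the exponents satisfy the dimension condition
\begin{equation}\label{eq:dim}
d_1+\dots+d_n=3g-2k-2+n.
\end{equation}
By the homogeneity in Section~\ref{sec:reform}, the coefficient of $\hbar^{2g-2k}\prod t_{d_i}$ in the integral in~\eqref{eq:point} is then a multiple of $\zeta^{-2}$. So below we put $\zeta=1$ and $\zeta_\pm=\sqrt{1\pm\hbar s}$.

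\subsection{An arbitrary Chern character}
Consider the two Airy series
\[
\varphi_0(u)=\sum_{j\geq0}\frac{(6j)!}{(2j)!(3j)!}\Big(\frac{-\hbar}{288u^3}\Big)^j,\quad
\varphi_1(u)=u\sum_{j\geq0}\frac{1+6j}{1-6j}\frac{(6j)!}{(2j)!(3j)!}\Big(\frac{-\hbar}{288u^3}\Big)^j.
\]
Let $N(u,v)=\big(\varphi_1(u)\varphi_0(v)-\varphi_0(u)\varphi_1(v)\big)/(u-v)$, and let
\begin{multline*}
\Phi=\frac{(\zeta_++\zeta_-)^2}{16\zeta_+^2\zeta_-^2}\,e^{-2(\zeta_+^3-\zeta_-^3)/(3\hbar)}\\
\cdot\left(4\zeta_+\zeta_-N(\zeta_+,-\zeta_-)^2+(\zeta_+-\zeta_-)^2N(\zeta_+,\zeta_+)N(-\zeta_-,-\zeta_-)\right).
\end{multline*}

\begin{proposition}\label{prop:closed}
Let $1\leq k\leq g$ and $h=g-k$. For any positive integers $d_i\geq3h$ that satisfy~\eqref{eq:dim}, we have:
\begin{multline*}
\int_{\oM_{g,n}}\ch_{2k-1}\prod_{i=1}^n\psi_i^{d_i}\\
=\frac{B_{2k}}{2(2k)!(2k-1)!}\,[\hbar^{2h}]\int_0^\infty s^{2k-3}\,\Phi\,
\prod_{i=1}^n\frac{2(\zeta_+^{2d_i+1}-\zeta_-^{2d_i+1})}{\hbar\,(2d_i+1)!!}\,ds.
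\end{multline*}
In particular, there is a polynomial $p_h$, depending only on $h$, such that this integral equals
\[
\frac{B_{2k}\,(2k-3+n)!}{2^{2k-1}(2k)!(2k-1)!\prod_{i}(2d_i-1)!!}\;
p_h\Big(k,n,\sum_id_i,\dots,\sum_id_i^{2h}\Big).
\]
\end{proposition}

\begin{proof}
Put $t_d=0$ for $d<\max(1,3h)$. By Lemma~\ref{lemma:finite} we need only the derivatives of $F_{g'}$ of order $m\geq1$ with $g'+m\leq h+1$. If a variable $t_d$ occurs in such a derivative, the dimension count gives $d-1\leq3g'-3+m\leq3h-2$, which is excluded. So we can replace $F(t+\hbar b)-F(t)$ by $F(\hbar b)$. Then $\Theta$ is affine in $t$, and~\eqref{eq:point} gives the first formula with $e^\Theta|_{t=0}$ in place of $\Phi$.

Let us identify these two series. Denote by $[u]$ the vector with components $-\hbar(2d-1)!!\,u^{-2d-1}$, so that $\hbar b=2[\zeta_+]+2[-\zeta_-]$. Kontsevich's determinantal formula~\cite{Kon} for two eigenvalues is $Z([u]+[v])=N(u,v)$. The Fay identity for the tau-function $Z$ (see, e.~g.,~\cite{AdlMoe}) is
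\[
\frac{(u_1-u_2)(v_1-v_2)}{\prod_{i,j}(u_i+v_j)}\,Z([u_1]+[u_2]+[v_1]+[v_2])
=\det\left(\frac{Z([u_i]+[v_j])}{u_i+v_j}\right)_{i,j=1}^2.
\]
For $u_1=v_1=\zeta_+$ and $u_2=v_2=-\zeta_-$ it says that $(\zeta_++\zeta_-)^2Z(\hbar b)$ is the last factor in the definition of $\Phi$. Hence $e^\Theta|_{t=0}=\Phi$.

For the second statement, note that
\begin{equation}\label{eq:factor}
\frac{2(\zeta_+^{2d+1}-\zeta_-^{2d+1})}{\hbar\,(2d+1)!!}
=\frac{2s}{(2d-1)!!}\sum_{j\geq0}\binom{d-1/2}{2j}\frac{(\hbar s)^{2j}}{2j+1}.
\end{equation}
In the logarithm of the last sum the coefficient of $(\hbar s)^{2j}$ is a polynomial in $d$ of degree at most $2j$. So the coefficient of $\hbar^{2h}$ in the integrand is $2^ns^{2k-3+n}e^{-2s}/\prod(2d_i-1)!!$ times a fixed polynomial in $s$, $n$, and the first $2h$ power sums of the $d_i$. It remains to apply~\eqref{eq:rule}.
\end{proof}

\subsection{The class $\ch_{2g-3}$}
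The next formula covers the exponent $2$ as well. The exponents $0$ and $1$ can be removed by the string and dilaton equations, so it determines all integrals of $\psi$-classes against $3\lambda_g\lambda_{g-3}-\lambda_{g-1}\lambda_{g-2}$.

\begin{proposition}\label{prop:next}
Let $g\geq2$, $d_i\geq2$, and $d_1+\dots+d_n=g+n$. Put $M=2g-3+n$, and let $\nu$ be the number of indices $i$ with $d_i=2$. Then
\begin{multline*}
\int_{\oM_{g,n}}\ch_{2g-3}\prod_{i=1}^n\psi_i^{d_i}
=\frac{B_{2g-2}\,M!}{2^{2g}(2g-2)!(2g-3)!\prod_{i}(2d_i-1)!!}\\
\cdot\left(\frac{g+5+2\sum_i(d_i-1)^2}6+\frac1M+\frac\nu{M(M-1)}\right).
\end{multline*}
\end{proposition}

\begin{proof}
Put $t_0=t_1=0$. Then the first and second derivatives of $F_0$ vanish. The only non-zero first derivatives of $F_1$ are $\d F_1/\d t_0=t_2/24$ and $\d F_1/\d t_1=1/24$. To the leading order in $\hbar$ we have $b_0=2\hbar s$, $b_1=6\hbar s$, and $\log P_\alpha=\hbar^2s^2/2$. Together with~\eqref{eq:factor} this gives, modulo $\hbar^4$,
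\begin{multline*}
\Theta=-2s+\hbar^2\left(\frac s4+\frac{s^2}2+\frac{s^3}{12}+\frac{s\,t_2}{12}\right)\\
+\sum_{d\geq2}\frac{2s\,t_d}{(2d-1)!!}\left(1+\frac{4(d-1)^2-1}{24}\hbar^2s^2\right).
\end{multline*}
Therefore, by~\eqref{eq:point} with $k=g-1$, the integral is equal to
\begin{multline*}
\frac{2^{n-1}B_{2g-2}}{(2g-2)!(2g-3)!\prod_i(2d_i-1)!!}\\
\cdot\int_0^\infty s^{M-2}e^{-2s}
\left(\frac\nu8+\frac s4+\frac{12-n+4\sum_i(d_i-1)^2}{24}s^2+\frac{s^3}{12}\right)ds.
\end{multline*}
Evaluating the four terms by~\eqref{eq:rule}, we get the statement.
\end{proof}

\begin{remark}
As a check of the constants, Proposition~\ref{prop:next} gives
\[
\int_{\oM_{2,1}}\!\lambda_1\psi_1^3=\frac1{480},\quad
\int_{\oM_{2,2}}\!\lambda_1\psi_1^2\psi_2^2=\frac5{576},\quad
\int_{\oM_{3,1}}\!\ch_3\psi_1^4=\frac{-11}{2903040}.
\]
The coefficient of $\hbar^4$ in $\log\Phi$ is $\frac{105}{64}s+\frac{13}4s^2+\frac{163}{96}s^3+\frac5{16}s^4+\frac1{64}s^5$, and Proposition~\ref{prop:closed} with $h=2$ gives $\int_{\oM_{3,1}}\lambda_1\psi_1^6=7/138240$. These are the known values.
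\end{remark}

\begin{thebibliography}{99}

\bibitem{AdlMoe} M.~Adler, P.~van Moerbeke, \emph{A matrix integral solution to two-dimensional $W_p$-gravity}, Comm. Math. Phys. 147 (1992), 25--56.

\bibitem{BakMil} B.~Bakalov, T.~Milanov, \emph{$\mathcal W$-constraints for the total descendant potential of a simple singularity}, Compos. Math. 149 (2013), 840--888.

\bibitem{BSS} X.~Blot, S.~Shadrin, I.~J.~Singh, \emph{Faber's socle intersection numbers via Gromov--Witten theory of elliptic curve}, arXiv:2502.02297.

\bibitem{BurSha} A.~Buryak, S.~Shadrin, \emph{A new proof of Faber's intersection number conjecture}, Adv. Math. 228 (2011), 22--42; arXiv:0912.5115.

\bibitem{CafWu} M.~Cafasso, C.-Z.~Wu, \emph{Borodin--Okounkov formula, string equation and topological solutions of Drinfeld--Sokolov hierarchies}, arXiv:1505.00556.

\bibitem{Fab} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Vieweg, 1999, 109--129.

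\bibitem{FabPan} C.~Faber, R.~Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000), 173--199.

\bibitem{FSZ} C.~Faber, S.~Shadrin, D.~Zvonkine, \emph{Tautological relations and the $r$-spin Witten conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 621--658.

\bibitem{FFJMR} H.~Fan, A.~Francis, T.~Jarvis, E.~Merrell, Y.~Ruan, \emph{Witten's $D_4$ integrable hierarchies conjecture}, Chin. Ann. Math. Ser. B 37 (2016), 175--192.

\bibitem{FJR} H.~Fan, T.~Jarvis, Y.~Ruan, \emph{The Witten equation, mirror symmetry, and quantum singularity theory}, Ann. of Math. 178 (2013), 1--106.

\bibitem{FGM} E.~Frenkel, A.~Givental, T.~Milanov, \emph{Soliton equations, vertex operators, and simple singularities}, Funct. Anal. Other Math. 3 (2010), 47--63; arXiv:0909.4032.

\bibitem{GKLS} E.~Garcia-Failde, R.~Kramer, D.~Lewa\'nski, S.~Shadrin, \emph{Half-spin tautological relations and Faber's proportionalities of kappa classes}, SIGMA 15 (2019), 080.

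\bibitem{GarZag} E.~Garcia-Failde, D.~Zagier, \emph{A curious identity that implies Faber's conjecture}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem{GetPan} E.~Getzler, R.~Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B 530 (1998), 701--714.

\bibitem{GPS} A.~Giacchetto, R.~Pandharipande, Y.~Schuler, \emph{Membranes and maps}, arXiv:2609.02409.

\bibitem{Giv1} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001), 551--568.

\bibitem{Giv2} A.~Givental, \emph{$A_{n-1}$ singularities and $n$KdV hierarchies}, Mosc. Math. J. 3 (2003), 475--505.

\bibitem{GivMil} A.~Givental, T.~Milanov, \emph{Simple singularities and integrable hierarchies}, in: The breadth of symplectic and Poisson geometry, Progr. Math. 232, Birkh\"auser, 2005, 173--201.

\bibitem{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

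\bibitem{KKLW} V.~Kac, D.~Kazhdan, J.~Lepowsky, R.~Wilson, \emph{Realization of the basic representations of the Euclidean Lie algebras}, Adv. Math. 42 (1981), 83--112.

\bibitem{KacSch} V.~Kac, A.~Schwarz, \emph{Geometric interpretation of the partition function of 2D gravity}, Phys. Lett. B 257 (1991), 329--334.

\bibitem{KacWak} V.~Kac, M.~Wakimoto, \emph{Exceptional hierarchies of soliton equations}, Proc. Sympos. Pure Math. 49, Part 1 (1989), 191--237.

\bibitem{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992), 1--23.

\bibitem{Kos} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

\bibitem{LiuXu} K.~Liu, H.~Xu, \emph{A proof of the Faber intersection number conjecture}, J. Differential Geom. 83 (2009), 313--335; arXiv:0803.2204.

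\bibitem{Loo} E.~Looijenga, \emph{On the tautological ring of $\M_g$}, Invent. Math. 121 (1995), 411--419.

\bibitem{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 271--328.

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Relations on $\oM_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015), 279--309.

\bibitem{Pix1} A.~Pixton, \emph{The tautological ring of the moduli space of curves}, Ph.D. thesis, Princeton University, 2013.

\bibitem{Pix2} A.~Pixton, \emph{The tautological ring of $\M_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem{Tel} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012), 525--588.

\end{thebibliography}

\end{document}
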